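\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\emb}{\operatorname{emb}}

\title{From pairs to matchings: negative correlation of many edges in minimal spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the negative correlation of non-adjacent edges in the minimal spanning tree of $K_n$ from two edges to any number of edges. For large $n$, any $k$ pairwise non-adjacent edges, up to a perfect matching, lie in the tree with probability at most $(2/n)^k e^{-ck(k-1)/n}$. The same bound holds for every set of $k$ edges of which at most $cn$ touch another edge of the set. On an arbitrary finite connected graph, we show that $k$ edges lie in the tree with probability at most $2^k$ times the product of their marginals. For two edges we lower the constant in a question of Lyons from $8$ to $4/3$.
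\end{abstract}

\section{Introduction and main results}

Let $G=(V,E)$ be a finite connected graph, with loops and parallel edges allowed. Give its edges i.i.d.\ weights from an atomless law, and let $T$ be the minimal spanning tree (MST). The law of $T$ does not depend on the law of the weights. Call a set $F\subset E$ \emph{negatively correlated} if
\begin{equation}\label{eq:NC}
\bP[F\subset T]\le\prod_{e\in F}\bP[e\in T].
\end{equation}
The pairwise negative correlation (p-NC) property is the case $|F|=2$. For the uniform spanning tree (UST), \eqref{eq:NC} holds for all $F$. For the MST it can fail for two edges \cite[Section~5]{LPS}. We prove \eqref{eq:NC} for a large class of edge sets in complete graphs, and we bound its failure in all graphs.

\subsection{Complete graphs}

On $K_n$ each edge belongs to $T$ with probability $2/n$. Tang and Zhang \cite[Theorem~1.1]{TZ} proved \eqref{eq:NC} for two non-adjacent edges and large $n$. Gupta \cite{Gupta} extended this to all pairs and all $n\ge3$. For a fixed forest $F$, Makowiec \cite{Mak} identified the limit of $n^{|F|}\bP[F\subset T]$. For a matching that limit is $2^{|F|}$, so it does not decide \eqref{eq:NC} even for three edges. Our main theorem covers matchings of every size, with a threshold for $n$ that does not depend on the size.

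\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that the following holds for all $n\ge C$. Let $F$ be a set of $k$ edges of $K_n$, at most $cn$ of which are adjacent to another edge of $F$. Then
\[
\bP[F\subset T]\le\Big(\frac2n\Big)^k\exp\Big(-\frac{c\,k(k-1)}n\Big).
\]
In particular, every set of pairwise non-adjacent edges is negatively correlated, and so is every set of at most $cn$ edges.
\end{theorem}

The UST of $K_n$ contains a given matching with probability exactly $(2/n)^k$. Thus the MST has fewer matchings on average than the UST, for every size $2\le k\le n/2$. For $k=2$ the gain of order $1/n$ is the true order, by \cite{TZ,Gupta}.

\subsection{General graphs}

Lyons asked whether \eqref{eq:NC} holds for pairs up to a universal factor \cite[Question~3.13]{TZ}. Gupta \cite{Gupta} obtained the factor $8$, and $2+o(1)$ when both marginals tend to zero. He also showed that the factor must exceed $1.0047$. We give a bound for any number of edges and a better one for pairs.

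\begin{theorem}\label{thm:all}
For every finite connected graph and every $F\subset E$,
\[
\bP[F\subset T]\le 2^{|F|}\prod_{e\in F}\bP[e\in T].
\]
\end{theorem}

\begin{theorem}\label{thm:pair}
For every finite connected graph and all distinct edges $e,f$,
\[
\bP[e,f\in T]\le\tfrac43\,\bP[e\in T]\,\bP[f\in T].
\]
\end{theorem}

Theorem~\ref{thm:all} yields the Chernoff-type bound $\bE\big[(1+s)^{|T\cap A|}\big]\le\exp(2s\,\bE|T\cap A|)$ for all $A\subset E$ and $s\ge0$.

\subsection{Proof ideas and paper organization}

All three proofs start from an identity that writes $\bP[F\subset T]$ as the mean of a product of connection times.

\medskip\noindent\textbf{General graphs.}
The product is dominated by a ratio of products of tree weights, and one extra edge changes only one factor in each. The entropy method then controls all moments. This proves Theorem~\ref{thm:all} and lets us discard rare events later. Theorem~\ref{thm:pair} is proved by induction along Kruskal's algorithm.

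\medskip\noindent\textbf{Small sets in $K_n$.}
The inequality $10-4\zeta(3)>5$ behind \cite[Theorem~1.1]{TZ} says that $T$ has more adjacent pairs of edges than the UST. This excess is present with exponentially high probability, and it forces a deficit of matchings of every size up to $\varepsilon n$. Larger components of $F$ are handled through the giant component.

\medskip\noindent\textbf{Large matchings in $K_n$.}
We record the macroscopic components at finitely many times. Given this record, the MST resembles a union of independent weighted USTs, up to a density factor $e^{\delta n}$ with $\delta$ as small as we wish. We apply \eqref{eq:NC} to these USTs and average over vertex labels. A strict exponential gain comes from the low degrees of vertices that join the giant component late.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:times} proves the identity and Theorem~\ref{thm:all}. Section~\ref{sec:Kn} proves Theorem~\ref{thm:main}, and Section~\ref{sec:pair} proves Theorem~\ref{thm:pair}.

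\section{Relating inclusion probabilities to connection times}\label{sec:times}

Let $\Pi$ be a Poisson process on $E\times(0,\infty)$ with rate one on each edge. Regard a point $(g,s)$ as a copy of $g$ with weight $s$. Kruskal's algorithm can accept only the first copy of an edge, so it produces $T$. Let $H_t$ be the set of edges having a point of weight at most $t$. For $S,F\subset E$ put
\[
\tau_e^S=\inf\{t\ge0:\text{the ends of $e$ are connected in }H_t\cup S\},\qquad
\tau_e=\tau_e^{\emptyset},\qquad
Z_F=\prod_{e\in F}\tau_e^{F\setminus e}.
\]
The next lemma is an exact form, for any graph, of a description that Makowiec \cite{Mak} uses in the limit of $K_n$.

\begin{lemma}\label{lem:box}
For $F\subset E$ and measurable $\varphi\ge0$,
\[
\bE\big[\one_{\{F\subset T\}}\varphi(\Pi)\big]
=\bE\int_{\prod_{e\in F}[0,\tau_e^{F\setminus e}]}\varphi\Big(\Pi+\sum_{e\in F}\delta_{(e,s_e)}\Big)\,ds .
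\]
In particular, $\bP[F\subset T]=\bE Z_F$ and $\bP[e\in T]=\bE\tau_e$.
\end{lemma}

\begin{proof}
By the multivariate Mecke formula \cite[Theorem~4.4]{LaPe}, the identity holds with the integral taken over those $s$ for which all added points are accepted. If $s_e<\tau_e^{F\setminus e}$, then no path of lighter points joins the ends of $e$, so $(e,s_e)$ is accepted. If $s_e>\tau_e^{F\setminus e}$, then $(e,s_e)$ lies on a cycle consisting of added points and of points of $\Pi$ lighter than $s_e$. The heaviest point of this cycle is an added point, and it is rejected.
\end{proof}

We use Wu's modified logarithmic Sobolev inequality \cite{Wu}. Let $X>0$ be an integrable function of a Poisson process with $\sigma$-finite intensity $\mu$, and let $X_z$ be its value after a point $z$ is added. Then
\begin{equation}\label{eq:Wu}
\operatorname{Ent}(X):=\bE[X\log X]-\bE X\log\bE X\le\bE\int\Big(X_z\log\frac{X_z}{X}-X_z+X\Big)\mu(dz).
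\end{equation}

\begin{proposition}\label{prop:moments}
For all $F\subset E$ and $p\ge1$, we have $\|Z_F\|_p\le(1+p)^{|F|}\prod_{e\in F}\bP[e\in T]$.
\end{proposition}

\begin{proof}
If $F$ contains a cycle, then $Z_F=0$. So let $F=\{e_1,\dots,e_k\}$ be a forest, and set
\[
Y_i=\tau_{e_i}^{\{e_1,\dots,e_{i-1}\}},\qquad Y=\prod_iY_i .
\]
Then $Z_F\le Y$ and $Y_i\le\tau_{e_i}$. The number of $i$ with $Y_i>t$ is the number of components of $H_t$ minus that of $H_t\cup F$. Hence the $Y_i$ are the weights of the $k$ points accepted in $G$ but not in $G/F$. In other words, $Y$ is the product of the tree weights in $G$ divided by the same product in $G/F$.

Add a point $(g,s)$. It is accepted in $G$ when $s<\tau_g$, and then replaces a point of weight $\tau_g$. The same holds in $G/F$ with $\tau_g^F\le\tau_g$ in place of $\tau_g$. For a non-loop $g$ put $r_g=\tau_g^F/\tau_g$ and $u=s/\tau_g$. Then $Y$ is unchanged if $u>1$, and it is multiplied by $\max(u,r_g)$ if $u<1$. The new point is one of the $k$ points above exactly when $r_g<u<1$. For $p>0$, the Mecke formula therefore gives
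\begin{equation}\label{eq:k}
k\,\bE Y^p=\bE\Big[Y^p\sum_g\tau_g\int_{r_g}^1u^p\,du\Big].
\end{equation}
With $\phi(u)=u^p\log u^p-u^p+1$, inequality \eqref{eq:Wu} reads
\[
\operatorname{Ent}(Y^p)\le\bE\Big[Y^p\sum_g\tau_g\int_0^1\phi(\max(u,r_g))\,du\Big].
\]
Integration by parts gives
\[
\int_0^1\phi(\max(u,r))\,du=p^2\int_r^1u^p\log\frac1u\,du\le\frac{p^2}{1+p}\int_r^1u^p\,du .
\]
The inequality holds because $\log(1/u)$ is decreasing and has mean $1/(1+p)$ under the density $(1+p)u^p$ on $[0,1]$. By \eqref{eq:k}, we can now run Herbst's argument:
\[
\frac{d}{dp}\,\frac{\log\bE Y^p}{p}=\frac{\operatorname{Ent}(Y^p)}{p^2\,\bE Y^p}\le\frac{k}{1+p}.
\]
Each $Y_i$ lies between the first point of $\Pi$ and $\tau_{e_i}$, so all these quantities are finite and $p^{-1}\log\bE Y^p\to\bE\log Y$ as $p\downarrow0$. Integrating and applying Jensen's inequality to each $Y_i$, we get
\[
\|Y\|_p\le(1+p)^ke^{\bE\log Y}\le(1+p)^k\prod_i\bE\tau_{e_i}.\qedhere
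\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Combine Lemma~\ref{lem:box} with the case $p=1$ of Proposition~\ref{prop:moments}.
\end{proof}

\begin{corollary}\label{cor:rare}
Let $G=K_n$. Let $\mathcal A,\mathcal A'$ be events such that a configuration lies in $\mathcal A'$ whenever adding $|F|$ points can put it in $\mathcal A$. Then
\[
\bP[\{F\subset T\}\cap\mathcal A]\le\bE[Z_F\one_{\mathcal A'}]\le(6/n)^{|F|}\,\bP[\mathcal A']^{1/2}.
\]
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:box}, the Cauchy--Schwarz inequality and Proposition~\ref{prop:moments} with $p=2$.
\end{proof}

\section{Negative correlation of many edges on complete graphs}\label{sec:Kn}

Throughout this section $G=K_n$ and $n$ is sufficiently large.

\subsection{Preliminaries}

We use the following known facts.
\begin{enumerate}
\item[(P1)] The tree $T$, rooted at a uniform vertex, converges locally to a locally finite random tree \cite[Theorem~5.4]{AS}. The limiting root degree $N$ satisfies $\bE N^2=10-4\zeta(3)$ \cite[Proposition~3.11]{TZ}. Since $\bE N\le2$ by Fatou's lemma, $\bE[N(N-1)]>3.19$.
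\item[(P2)] For $t>1$ let $\theta(t)>0$ solve $1-\theta=e^{-t\theta}$, and put $\theta(t)=0$ for $t\le1$. Fix $t>1$ and $\eta>0$. Except with probability exponentially small in $n$, the random graph $G(n,(t+o(1))/n)$ has a component with at least $(\theta(t)-\eta)n$ vertices, and all others have fewer than $\eta n$ \cite{OC,Puh}.
\item[(P3)] A spanning tree chosen with probability proportional to the product of positive edge conductances satisfies \eqref{eq:NC} for every $F$ \cite[Section~4.2]{LP}.
\item[(P4)] If a function $X$ of $m$ independent variables changes by at most $a$ when one variable changes, then $\bP[X\le\bE X-x]\le e^{-2x^2/(ma^2)}$ \cite{McD}.
\item[(P5)] If $n_1+\dots+n_r=n$, then $n$ independent samples from the law $(n_a/n)_{a\le r}$ have counts exactly $(n_a)$ with probability at least $(n+1)^{-r}$ \cite[Theorem~11.1.4]{CT}.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

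The theorem follows from two propositions.

\begin{proposition}\label{prop:small}
There is $\varepsilon>0$ such that every set $F$ of $k\le\varepsilon n$ edges satisfies
\[
\bP[F\subset T]\le(2/n)^ke^{-k(k-1)/(40n)}.
\]
\end{proposition}

\begin{proposition}\label{prop:large}
For every $\alpha>0$ there is $\gamma>0$ such that, for large $n$, every matching $M$ with $k\ge\alpha n$ edges satisfies $\bP[M\subset T]\le(2/n)^ke^{-\gamma n}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:small} we may assume that $F$ is a forest with $k>\varepsilon n$ edges. Write $F=M\cup F_0$, where $M$ consists of the edges adjacent to no other edge of $F$. If $c\le\varepsilon/2$, then Proposition~\ref{prop:large} applies to $M$ with $\alpha=\varepsilon/2$.

Put $A=(n/2)^{|M|}Z_M$ and $B=(n/2)^{|F_0|}Z_{F_0}$. Since $Z_F\le Z_MZ_{F_0}$, H\"older's inequality and Proposition~\ref{prop:moments} give, for $q>2$,
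\[
(n/2)^k\,\bP[F\subset T]\le\bE[AB]\le(\bE A)^{1-2/q}(\bE A^2)^{1/q}\|B\|_q\le e^{-\gamma n(1-2/q)}\,3^{n/q}\,(1+q)^{cn}.
\]
Choose $q$ large and then $c\le\min(\gamma/2,1/40)$ small. The right side is then at most $e^{-\gamma n/2}\le e^{-ck(k-1)/n}$.
\end{proof}

\subsection{Small sets: proof of Proposition~\ref{prop:small}}

For a forest $S$ let $W(S)=\sum_x\deg(x;S)(\deg(x;S)-1)$. Let $W_\Delta(S)$ be the maximum of $W$ over subforests of $S$ with all degrees at most $\Delta$. This function is increasing in $S$, and deleting one edge lowers it by at most $4\Delta$.

\begin{lemma}\label{lem:W}
There are $\Delta\in\mathbb N$ and $c_1>0$ with $\bP[W_\Delta(T)<3.14n]\le e^{-c_1n}$.
\end{lemma}

\begin{proof}
Delete all edges at vertices of degree greater than $\Delta$. The remaining degree of the root is a bounded local function. In the limit tree it increases to $N$ as $\Delta\to\infty$. By (P1) we can fix $\Delta$ with $\bE W_\Delta(T)\ge3.18n$.

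Let $T'\subset T$ be the forest built from the first $\lceil n/\eta^2\rceil$ points of $\Pi$. The edges of these points are i.i.d.\ uniform. While there are at least $\eta n+1$ components, each new point is accepted with probability at least $\eta$. This phase thus uses at most $n/\eta$ points on average, and Markov's inequality gives $\bE|T\setminus T'|\le2\eta n$. Fix $\eta$ so small that $\bE W_\Delta(T')\ge3.15n$.

Changing the edge of one point deletes at most two edges of $T'$ and inserts at most two. So it changes $W_\Delta(T')$ by at most $8\Delta$, and (P4) finishes the proof.
\end{proof}

Let $\emb(F,S)$ count the injections $V(F)\to V$ that map every edge of $F$ to an edge of $S$. Here $V(F)$ is the set of endpoints of $F$. Write $(n)_j=n(n-1)\cdots(n-j+1)$.

\begin{lemma}\label{lem:count}
Let $\varepsilon$ be sufficiently small. If a spanning tree $S$ has $W_\Delta(S)\ge3.13n$ and $M$ is a matching with $k\le\varepsilon n$ edges, then
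\[
\emb(M,S)\le(n)_{2k}\,(2/n)^k\,e^{-k(k-1)/(20n)}.
\]
\end{lemma}

\begin{proof}
Let $S'\subset S$ attain $W_\Delta(S)$. Say that two edges of $S$ \emph{conflict} if they are equal, or are adjacent and both in $S'$. Let $N(e)$ be the set of edges conflicting with $e$. Then $|N(e)|\le2\Delta$ and $\sum_e|N(e)|\ge4.13n-1$.

Let $q_j$ be the probability that $j$ independent uniform edges $e_1,\dots,e_j$ of $S$ have no conflict, and condition on this event. At most $4\Delta^2j$ edges $e$ have $N(e)$ meeting $\bigcup_{l\ne i}N(e_l)$. Given the other samples, $e_i$ is uniform on a set containing all the remaining edges. Counting only those $N(e_i)$ that meet no other, we obtain
\[
\bE\Big|\bigcup_{i\le j}N(e_i)\Big|\ge j\,\frac{4.13n-1-8\Delta^3j}{n-1}\ge4.12j\qquad(j\le\varepsilon n).
\]
Hence $q_{j+1}\le q_je^{-4.12j/n}$, and
\[
\emb(M,S)\le(2(n-1))^kq_k\le(2(n-1))^k\prod_{j<k}e^{-4.12j/n}.
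\]
On the other hand,
\[
(n)_{2k}(2/n)^k=(2(n-1))^k\prod_{j<k}\Big(1-\frac{2j}n\Big)\Big(1-\frac{2j}{n-1}\Big)\ge(2(n-1))^k\prod_{j<k}e^{-4.02j/n}.
\]
Dividing the two bounds proves the lemma.
\end{proof}

We turn to components with at least two edges. Attach i.i.d.\ nonnegative variables $Y_v$ with finite mean to the vertices of a tree $S$, and define
\[
\Psi(S)=\prod_{e\in S}\max\Big(\min_{v\in A_e}Y_v,\ \min_{v\in B_e}Y_v\Big),\qquad\psi(S)=\bE\Psi(S),
\]
where $A_e,B_e$ are the two sides of $S\setminus e$. When $Y_v$ has distribution function $\theta$, the function $\psi$ is the limit found in \cite{Mak}. Put $\psi_1=\bE\max(Y_1,Y_2)$.

\begin{lemma}\label{lem:psi}
A tree $S$ with $j$ edges satisfies $\psi(S)\le\big(\psi_1^2-(\psi_1-\bE Y_1)^2\big)^{\lfloor j/2\rfloor}\psi_1^{\,j\bmod2}$.
\end{lemma}

\begin{proof}
Suppose $S=S_1\cup S_2$, where the two subtrees share only a vertex $o$. Let $\Psi_i(y)$ be $\Psi(S_i)$ with $Y_o$ replaced by $y$, and let $m_i$ be the minimum of $Y$ on $S_i-o$. The function $\Psi_i$ is nondecreasing and equals $g_i:=\Psi_i(0)$ on $[0,m_i]$. Moreover,
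\[
\Psi(S)=\Psi_1(Y_o\wedge m_2)\,\Psi_2(Y_o\wedge m_1).
\]
If $m_1\le m_2$, the second factor is $g_2$. Otherwise the first factor is $g_1$. In both cases
\[
\Psi(S)\le\Psi_1(Y_o)g_2+g_1\Psi_2(Y_o)-g_1g_2 .
\]
Each product on the right has independent factors, so
\[
\psi(S)\le\psi(S_1)\psi(S_2)-\big(\psi(S_1)-\bE g_1\big)\big(\psi(S_2)-\bE g_2\big)\le\psi(S_1)\psi(S_2).
\]
The first inequality proves the case $j=2$. For $j\ge3$, root $S$ and take a deepest leaf. Its edge forms a two-edge path with the edge of a sibling leaf or, if there is no sibling, with the edge above its parent. This path shares one vertex with the rest of $S$, so the second inequality allows induction.
\end{proof}

\begin{lemma}\label{lem:trees}
Let $\varepsilon$ be sufficiently small. If $F_0$ is a forest with $\ell\le\varepsilon n$ edges and no single-edge component, then $\bP[F_0\subset T]\le(1.99/n)^\ell$.
\end{lemma}

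\begin{proof}
The inverse of $\theta$ is $x\mapsto-\log(1-x)/x$. So under the distribution function $\theta$ we have $\bE Y_1=\zeta(2)$ and $\psi_1=2$. For these values the bound in Lemma~\ref{lem:psi} is at most $1.98^j$ for all $j\ge2$.

Take a grid $1<t_1<\dots<t_m$ containing $2$, and $0<\eta<\theta(t_1)/10$. For $t\ge t_1$ let $i(t)=\max\{i:t_i\le t\}$. Consider the law with $Y\ge t_1$ and
\begin{equation}\label{eq:law}
\bP[Y>t]=\exp\big(-t(\theta(t_{i(t)})-\eta)\big),\qquad t\ge t_1 .
\end{equation}
As the grid becomes dense in $(1,\infty)$ and $\eta\to0$, this law converges to $\theta$, with uniform exponential tails. Fix the grid and $\eta$ so that, under \eqref{eq:law}, $\psi(S)\le1.985^j$ for every tree with $j\ge2$ edges.

By (P2) there are $\eta',c_2>0$ with the following property. For a set $O$ of $\lfloor(1-\eta')n\rfloor$ vertices, except with probability $e^{-c_2n}$, the graphs induced on $O$ by $H_{t_i/n}$ have nested components $\Gamma_1\subset\dots\subset\Gamma_m$ with $|\Gamma_i|\ge(\theta(t_i)-\eta)n$. If $2\varepsilon\le\eta'$, we can take $O$ disjoint from $V(F_0)$.

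Condition on the points inside $O$, and suppose these components exist. For $v\in V(F_0)$ let $Y_v$ be the first $t\ge t_1$ at which $H_{t/n}$ has an edge from $v$ to $\Gamma_{i(t)}$. These variables are independent and stochastically dominated by \eqref{eq:law}. Vertices $u,v\in V(F_0)$ are connected by time $\max(Y_u,Y_v)/n$. Hence $n^\ell Z_{F_0}$ is at most the product of $\Psi$ over the components of $F_0$. Since $\Psi$ is increasing in the $Y_v$, we obtain
\[
\bE Z_{F_0}\le(1.985/n)^\ell+\|Z_{F_0}\|_2\,e^{-c_2n/2}\le(1.985/n)^\ell+(6/n)^\ell e^{-c_2n/2}.
\]
For $\ell\ge2$ and small $\varepsilon$ this is at most $(1.99/n)^\ell$. The case $\ell=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We may assume that $F$ is a forest and $k\ge2$. Write $F=M\cup F_0$ as before, with $j=|M|$, $\ell=|F_0|$ and $v=|V(F_0)|\le3\ell/2$. Let $\mathcal G=\{W_\Delta(T)\ge3.13n\}$ and $z=k(k-1)/(20n)$.

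We have $\emb(F,T)\le\emb(F_0,T)\emb(M,T)$. By exchangeability of the vertices and Lemmas~\ref{lem:count} and~\ref{lem:trees},
\[
\bP[\{F\subset T\}\cap\mathcal G]=\frac{\bE[\emb(F,T)\one_{\mathcal G}]}{(n)_{v+2j}}
\le\frac{(n)_v}{(n-2j)_v}\Big(\frac{1.99}n\Big)^\ell\Big(\frac2n\Big)^je^{-j(j-1)/(20n)} .
\]
The first fraction is at most $(1-2\varepsilon)^{-3\ell/2}$, and $k(k-1)-j(j-1)\le2\varepsilon n\ell$. For small $\varepsilon$ the right side is therefore at most $(2/n)^ke^{-z}$.

Adding $k$ points removes at most $k$ edges from $T$, so it lowers $W_\Delta(T)$ by at most $4\Delta k\le0.01n$. Corollary~\ref{cor:rare} and Lemma~\ref{lem:W} give
\[
\bP[\{F\subset T\}\setminus\mathcal G]\le(2/n)^k3^ke^{-c_1n/2}\le(2/n)^ke^{-c_1n/4}.
\]
Finally $1/(10n)\le z\le\varepsilon^2n/20$, so $e^{-z/2}-e^{-z}\ge ze^{-z}/2\ge e^{-c_1n/4}$ for small $\varepsilon$.
\end{proof}

\subsection{Large matchings: proof of Proposition~\ref{prop:large}}

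In this subsection all weights are multiplied by $n$, so each edge receives points at rate $1/n$. Fix integers $h\ge125$ and $L\ge2$, to be chosen at the end. Put $\eta=h^{-2/3}$ and $t_i=i/L$.

A \emph{weighted forest} is a forest $S$ on $V$ with edge weights in $(0,h]$. Write $S_t$ for its part of weight at most $t$, and define $T_t$ in the same way. Let $\mathfrak m$ be the measure on weighted forests that equals $n^{-|S|}$ times Lebesgue measure on the weights of each forest $S$. The process $T_t$ adds each edge between different components at rate $1/n$. Hence $T_h$ has density
\begin{equation}\label{eq:density}
\exp\Big(-\frac1n\int_0^hR(t)\,dt\Big),\qquad R(t)=\frac12\Big(n^2-\sum_{B\text{ component of }S_t}|B|^2\Big),
\end{equation}
with respect to $\mathfrak m$.

The \emph{skeleton} of $S$ is $\sigma=(\cB_1,\dots,\cB_{hL})$, where $\cB_i$ is the family of vertex sets of components of $S_{t_i}$ with at least $n/L$ vertices. Put $\cB_0=\emptyset$, and let $V_0$ be the set of vertices in no member of $\cB_{hL}$. Given a skeleton $\sigma$, let $\Omega_\sigma$ be the set of weighted forests $S$ such that, for every $i$, each member of $\cB_i$ is a component of $S_{t_i}$. Other large components are allowed. Let $\nu_\sigma$ be the restriction of $\mathfrak m$ to $\Omega_\sigma$, normalized to be a probability measure.

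\begin{lemma}\label{lem:mixture}
There are numbers $Q_\sigma>0$, invariant under relabelling of the vertices, such that for every measurable set $\mathcal A$ of weighted forests,
\begin{align}
\bP[T_h\in\mathcal A,\ T_h\text{ has skeleton }\sigma]&\le e^{hn/L}Q_\sigma\nu_\sigma(\mathcal A),\label{eq:upper}\\
\sum_\sigma Q_\sigma\nu_\sigma(\mathcal A)&\le2^{hL^2}\,\bP[T_h\in\mathcal A].\label{eq:lower}
\end{align}
Moreover, for every edge set $F$,
\begin{equation}\label{eq:product}
\nu_\sigma(F\subset S)\le\prod_{e\in F}\Big(\nu_\sigma(e\in S)+\frac hn\one_{\{e\subset V_0\}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
R_i=\frac12\Big(n^2-\sum_{B\in\cB_i}|B|^2\Big),\qquad Q_\sigma=\mathfrak m(\Omega_\sigma)\exp\Big(-\frac1{nL}\sum_{i=0}^{hL-1}R_i\Big).
\]
On $\Omega_\sigma$ we have $R(t)\le R_i$ for $t\ge t_i$. So \eqref{eq:density} gives $Q_\sigma\nu_\sigma(\mathcal A)\le\bP[T_h\in\mathcal A\cap\Omega_\sigma]$. A forest has at most $L$ large components at each of the $hL$ times, so it lies in at most $2^{hL^2}$ of the sets $\Omega_\sigma$. This proves \eqref{eq:lower}.

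If the skeleton of $S$ is exactly $\sigma$, then $R(t)\ge R_i-n^2/(2L)$ for $t\le t_i$. Since $R_0-R_{hL}\le n^2/2$,
\[
\frac1n\int_0^hR(t)\,dt\ge\frac1{nL}\sum_{i=0}^{hL-1}R_i-\frac{n}{2L}-\frac{hn}{2L},
\]
which proves \eqref{eq:upper}.

For $B\in\cB_i$, form a graph from the complete graph on $B$ by contracting the members of $\cB_{i-1}$ contained in $B$. The elements of $\Omega_\sigma$ are exactly the unions of the following pieces:
\begin{itemize}
\item a spanning tree of each such graph, with weights in $(t_{i-1},t_i]$ on edges meeting a contracted vertex and in $(0,t_i]$ on the other edges;
\item an arbitrary weighted forest on $V_0$.
\end{itemize}
These pieces use disjoint sets of edges and are independent under $\nu_\sigma$. After the weights are integrated out, each spanning tree is a weighted UST whose conductances are the lengths of the allowed intervals. So (P3) applies to it. The forest $S'$ on $V_0$ has probability proportional to $(h/n)^{|S'|}$. Deleting $j$ specified edges is injective on forests that contain them, so $S'$ contains them with probability at most $(h/n)^j$. This proves \eqref{eq:product}.
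\end{proof}

Call $\sigma$ \emph{admissible} if $\cB_{18L}$ has a member $\Gamma_*$ with at least $2n/3$ vertices and $\cB_{hL}$ has a member $\Gamma$ with at least $(1-\eta)n$ vertices. For admissible $\sigma$, let $\chi_\sigma$ be the $\nu_\sigma$-mean number of edges of $S$ leaving $\Gamma_*$.

\begin{lemma}\label{lem:chi}
There are absolute constants $b\in(0,1)$ and $c_3>0$ such that the sum of $Q_\sigma$ over admissible $\sigma$ with $\chi_\sigma<bn$ is at most $2^{hL^2+1}e^{-c_3n}$.
\end{lemma}

\begin{proof}
Let $b=e^{-20}/10$. Let $\mathcal A$ be the event that $S_{18}$ has a component with at least $2n/3$ vertices and fewer than $2bn$ edges of $S_{19}$ leave it. If $\chi_\sigma<bn$, then $\nu_\sigma(\mathcal A)\ge1/2$ by Markov's inequality. By \eqref{eq:lower} it suffices to show that $\bP[T_h\in\mathcal A]\le e^{-c_3n}$.

Except with exponentially small probability, at most $9.6n$ points arrive by time $19$. By (P4) applied to the first $\lfloor9.6n\rfloor$ points, $H_{19}$ then has at least $e^{-20}n$ isolated vertices, again with an exponentially small exception.

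Condition on $H_{18}$ having such a component $\Gamma_*$, and on all points of edges with both ends outside $\Gamma_*$. Let $J$ be the set of isolated vertices of the graph induced by $H_{19}$ on $V\setminus\Gamma_*$. It contains all isolated vertices of $H_{19}$. Independently, each vertex of $J$ receives an edge to $\Gamma_*$ during $(18,19]$ with probability at least $1-e^{-2/3}>2/5$. The first such edge is accepted. When $|J|\ge e^{-20}n$, the mean number of these vertices is at least $4bn$, and a binomial tail bound finishes the proof.
\end{proof}

For admissible $\sigma$ define
\[
\kappa_\sigma(e)=\nu_\sigma(e\in S)+\frac hn\one_{\{e\subset V_0\}}+\frac8n\one_{\{e\not\subset\Gamma\}} .
\]
The sum of the last two terms over all edges is at most $(h\eta^2/2+8\eta)n\le3h^{-1/3}n$. Put $r=hL^2+1$.

\begin{lemma}\label{lem:labels}
Let $M$ be a matching with $k\ge\alpha n$ edges and let $\pi$ be a uniform permutation of $V$. For admissible $\sigma$ and $0\le\lambda\le1/2$,
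\[
\bE\prod_{e\in M}\kappa_\sigma(\pi e)\le\Big(\frac2n\Big)^k(n+1)^r\exp\big(-\lambda\alpha\chi_\sigma+2\lambda^2n+6h^{-1/3}n\big).
\]
\end{lemma}

\begin{proof}
Group vertices into \emph{cells} according to which members of $\sigma$ contain them. Any two members are nested or disjoint, so there are at most $r$ cells, of sizes $n_a$. By symmetry, $\kappa_\sigma(uv)$ equals a number $\kappa_{aa'}$ depending only on the cells of $u$ and $v$. Set $\kappa_{aa}=0$ if $n_a=1$. A forest has fewer than $n_a$ edges inside cell $a$, so $\sum_an_a\kappa_{aa}\le2r+h+8$.

Let $U=V\setminus\Gamma_*$ and $\beta=|U|/n$, and let $\xi_a$ indicate that cell $a$ lies in $U$. In a forest from $\Omega_\sigma$ the set $\Gamma_*$ spans a subtree, so at most $|U|$ edges meet $U$. The $\nu_\sigma$-mean of the degree sum over $U$ is therefore at most $2|U|-\chi_\sigma$. For independent cells $I,J$ with law $(n_a/n)$, it follows that
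\[
\frac n2\,\bE\kappa_{IJ}\le1+4h^{-1/3},\qquad
\frac n2\,\bE\big[\kappa_{IJ}(\xi_I+\xi_J)\big]\le2\beta-\frac{\chi_\sigma}n+7h^{-1/3}.
\]
Using $e^x\le1+x+x^2$ on $[0,1]$, we get $\bE e^{\lambda\xi_I}\le e^{\lambda\beta+\lambda^2}$ and
\[
\frac n2\,\bE\big[\kappa_{IJ}e^{\lambda(\xi_I+\xi_J)}\big]\le\exp\Big(2\lambda\beta-\frac{\lambda\chi_\sigma}n+4\lambda^2+12h^{-1/3}\Big).
\]

Now assign independent cells $I_v$ with this law to all vertices. Conditioned on the counts being $(n_a)$, the assignment has the law induced by $\pi$, and $\sum_v\xi_{I_v}=\beta n$. Since the edges of $M$ are disjoint, (P5) gives
\[
\bE\prod_{e\in M}\kappa_\sigma(\pi e)\le(n+1)^re^{-\lambda\beta n}\big(\bE e^{\lambda\xi_I}\big)^{n-2k}\Big(\bE\big[\kappa_{IJ}e^{\lambda(\xi_I+\xi_J)}\big]\Big)^k .
\]
Insert the two bounds above. The terms in $\beta$ cancel, and $\alpha n\le k\le n/2$ gives the claim.
\end{proof}

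\begin{proof}[Proof of Proposition~\ref{prop:large}]
We may assume $\alpha\le1/2$. Suppose the skeleton of $T_h$ is not admissible. Then either $H_{18}$ misses a cut with both sides of size at least $n/3$, or $H_h$ misses a cut with both sides of size at least $\eta n$. Since $18\cdot\frac29=4$ and $h\eta(1-\eta)\ge4$, this has probability at most $2^{n+1}e^{-4n}$. Non-admissibility is preserved when points are removed. By Corollary~\ref{cor:rare}, its contribution to $\bP[M\subset T]$ is at most
\[
(2/n)^k\,3^{n/2}\big(2^{n+1}e^{-4n}\big)^{1/2}\le2(2/n)^ke^{-n}.
\]

Next condition on $T_h$, with admissible skeleton $\sigma$. Then $T\setminus T_h$ is the MST of the graph obtained by contracting the components of $T_h$. It contains no edge inside $\Gamma$. Any other edge belongs to it with probability at most $2/|\Gamma|\le4/n$. Indeed, by Lemma~\ref{lem:box} that probability is a mean connection time at rate one, and each endpoint outside $\Gamma$ has $|\Gamma|$ edges to $\Gamma$. By Theorem~\ref{thm:all}, a set $M'$ lies in $T\setminus T_h$ with conditional probability at most $\prod_{e\in M'}\frac8n\one_{\{e\not\subset\Gamma\}}$.

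Sum over $M'=M\setminus T_h$ and apply \eqref{eq:upper} and \eqref{eq:product}. This yields
\[
\bP[M\subset T,\ T_h\text{ has skeleton }\sigma]\le e^{hn/L}Q_\sigma\prod_{e\in M}\kappa_\sigma(e).
\]
When we sum over admissible $\sigma$, invariance under relabelling lets us replace the product by its average over $\pi$. Apply Lemma~\ref{lem:labels} with $\lambda=\alpha b/4$ if $\chi_\sigma\ge bn$, and with $\lambda=0$ otherwise. By \eqref{eq:lower} and Lemma~\ref{lem:chi},
\[
(n/2)^k\,\bP[M\subset T]\le2e^{-n}+2^{r}(n+1)^r\,e^{(h/L+6h^{-1/3})n}\big(e^{-\alpha^2b^2n/8}+e^{-c_3n}\big).
\]
The constants $b,c_3$ do not depend on $h$ or $L$. Choose $h$ and then $L$ so that $h/L+6h^{-1/3}$ is smaller than $\min(\alpha^2b^2/8,c_3)$. The right side is then exponentially small in $n$.
\end{proof}

\noindent\textbf{Remarks.}
Theorem~\ref{thm:main} does not cover forests with more than $cn$ edges in components larger than a single edge. Lemma~\ref{lem:labels} needs disjoint edges, and Lemma~\ref{lem:trees} needs a giant component outside the forest. For those forests we have only the bound $(4/n)^{|F|}$ from Theorem~\ref{thm:all}. We have also not made $c$ and $C$ explicit. The following question remains open.

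\begin{question}
Does $\bP[F\subset T]\le(2/n)^{|F|}$ hold for every $n$ and every $F\subset E(K_n)$?
\end{question}

\section{Pairs of edges in general graphs}\label{sec:pair}

We return to a general graph, with points arriving at rate one. Write $e\parallel g$ \emph{at time $t$} if $e$ and $g$ join the same two distinct components of $H_t$. The total time during which $e\parallel g$ equals $\tau_e-\tau_e^{\{g\}}$.

Fix distinct edges $e,f$ that are not loops and do not have the same pair of ends. Put $x=\bE\tau_e$ and $y=\bE\tau_f$. Let $a_g$, $b_g$ and $D$ be the expected times during which $e\parallel g$, $f\parallel g$ and $e\parallel f$, respectively. Thus $\bE\tau_e^{\{f\}}=x-D>0$ and $\bE\tau_f^{\{e\}}=y-D>0$. In $G/g$ the mean connection times of $e$ and $f$ are $x-a_g$ and $y-b_g$.

Let $m$ be the number of non-loop edges. Sums over $g$ below run over these edges. The first point on one of them arrives after an exponential time of rate $m$, on an independent uniform edge $g$. After that, the process is the one for $G/g$. Hence $mx=1+\sum_g(x-a_g)$, and likewise for $y$, so
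\begin{equation}\label{eq:one}
\sum_ga_g=\sum_gb_g=1 .
\end{equation}

\begin{lemma}\label{lem:ab}
We have $\sum_ga_gb_g\le\frac14(x+y)+\frac32D$.
\end{lemma}

\begin{proof}
Let $d_g\le D$ be the expected time during which both $e\parallel g$ and $f\parallel g$. Put $a'_g=a_g-d_g$ and $b'_g=b_g-d_g$. Let $\mathcal E_1$ be the event that at some time $e\parallel g$ holds and $f\parallel g$ fails. Define $\mathcal E_2$ by exchanging $e$ and $f$. Once an edge is parallel to $g$, it stays so until the ends of $g$ are connected. Hence $\mathcal E_1$ and $\mathcal E_2$ are disjoint.

Whenever $e\parallel g$ holds and $f\parallel g$ fails, the time $\tau_e^{\{f\}}$ has not been reached. At the first such moment, the expected remaining wait for $\tau_e^{\{f\}}$ is at most $x-D$. This follows from the strong Markov property, since edges already present can only speed up connection. (Gupta \cite{Gupta} also uses this new-better-than-used property.) Therefore $a'_g\le\bP[\mathcal E_1](x-D)$, and likewise $b'_g\le\bP[\mathcal E_2](y-D)$.

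The numbers $u=a'_g/(x-D)$ and $v=b'_g/(y-D)$ thus satisfy $u+v\le1$, which implies $uv\le(u+v)/4$. Consequently
\[
a_gb_g=a'_gb'_g+d_g(a'_g+b'_g+d_g)\le\frac{(y-D)a_g+(x-D)b_g}4+D(a_g+b_g).
\]
Sum over $g$ and use \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By Lemma~\ref{lem:box}, we must show that $\Phi(G):=\bE\big[\tau_e^{\{f\}}\tau_f^{\{e\}}\big]\le\frac43xy$. We use induction on $|V|$. If $e$ or $f$ is a loop, or if they have the same ends, then $\Phi(G)=0$.

Otherwise let $\rho$ be the time of the first point on a non-loop edge. Write the two times as $\rho+X$ and $\rho+X'$, where $(X,X')$ is independent of $\rho$. Since $\bE\rho=1/m$ and $\bE\rho^2=2/m^2$,
\[
m\Phi(G)=\bE[\rho+X]+\bE[\rho+X']+m\,\bE[XX']=x+y-2D+\sum_g\Phi(G/g).
\]
By the induction hypothesis, \eqref{eq:one} and Lemma~\ref{lem:ab},
\begin{align*}
m\Phi(G)&\le x+y-2D+\frac43\sum_g(x-a_g)(y-b_g)\\
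&=\frac43\,mxy+\frac43\Big(\sum_ga_gb_g-\frac{x+y}4-\frac32D\Big)\le\frac43\,mxy.\qedhere
\end{align*}
\end{proof}

Together with Gupta's example, this places the optimal constant in Lyons's question between $1.0047$ and $4/3$. We do not know its exact value.

\begin{thebibliography}{99}
\bibitem{AS} D.~Aldous and J.~M. Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, 1--72. Springer, 2004.
\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}, 2nd edition. Wiley, 2006.
\bibitem{Gupta} A.~Gupta. Pairwise edge correlations in random minimum spanning trees: a universal bound and complete-graph negative correlation. arXiv:2608.06816, 2026.
\bibitem{LaPe} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
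\bibitem{LPS} R.~Lyons, Y.~Peres and O.~Schramm. Minimal spanning forests. \emph{Ann. Probab.} 34:1665--1692, 2006.
\bibitem{Mak} L.~Makowiec. Fixed forests in the minimum spanning tree and cubic volume growth. arXiv:2608.10654, 2026.
\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press, 1989.
\bibitem{OC} N.~O'Connell. Some large deviation results for sparse random graphs. \emph{Probab. Theory Related Fields} 110:277--285, 1998.
\bibitem{Puh} A.~A. Puhalskii. Stochastic processes in random graphs. \emph{Ann. Probab.} 33:337--412, 2005.
\bibitem{TZ} P.~Tang and Z.~Zhang. From second moments to pairwise negative correlation: applications to minimal and uniform spanning trees. arXiv:2605.01444, 2026.
\bibitem{Wu} L.~Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118:427--438, 2000.
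\end{thebibliography}

\end{document}
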